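# A direct proof of Osin's zero-one law for finitely generated groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osin proved that a closed isomorphism-invariant space of finitely generated marked groups satisfies the zero-one law for $\mathcal L_{\omega_1,\omega}$-sentences if and only if it has a dense isomorphism class. We give a proof of about one page whose only outside ingredient is the Baire category theorem. A single induction on formulas shows that the models of any sentence form an invariant open set, up to a meager error. The proof uses no group action, no Borel sets and no topological zero-one law. It applies in every countable signature.

## 1. The theorem

A *marking* of a group $G$ is a generating tuple $a=(a_1,\dots,a_n)$, where $n\ge1$. Let $\mathcal G_n$ be the set of such pairs $(G,a)$, up to isomorphisms preserving the marking. Identifying $(G,a)$ with $(G,(a,1))$ gives Grigorchuk's space of marked groups $\mathcal G=\bigcup_n\mathcal G_n$ [6].

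A *system* $\theta(x_1,\dots,x_n)$ is a finite conjunction of group equations and inequations, with the number $n$ of variables specified. The sets
$$\{(G,a)\in\mathcal G_n : G\models\theta(a)\}$$
form a countable basis of the topology of $\mathcal G$. This is the usual topology of local convergence of Cayley graphs: a labelled ball is described by a system, and a system is decided by a large enough ball.

Each $\mathcal G_n$ is open in $\mathcal G$. It is also compact Hausdorff, being the closed subset of $2^{F_n}$ formed by the normal subgroups of the free group $F_n$. So every closed subspace of $\mathcal G$ is locally compact Hausdorff. By the Baire category theorem [8, Theorem 8.4], such a space is *Baire*: none of its non-empty open subsets is meager.

Let $[G]\subseteq\mathcal G$ be the set of marked groups isomorphic to $G$. A set $\mathcal S\subseteq\mathcal G$ is *invariant* if it is a union of such classes.

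The formulas of $\mathcal L_{\omega_1,\omega}$ are built from equations using $\neg$, $\exists$ and countable disjunctions. Conjunctions and $\forall$ are abbreviations. We consider only formulas with finitely many free variables, which include all subformulas of sentences. For a sentence $\sigma$, put
$$\operatorname{Mod}(\sigma)=\{(G,a)\in\mathcal S: G\models\sigma\}.$$

**Theorem.** *Let $\mathcal S\subseteq\mathcal G$ be a non-empty invariant subspace that is closed or, more generally, Baire. The following are equivalent.*

- **(a)** *For any non-empty open $U,V\subseteq\mathcal S$, some class $[G]$ meets both $U$ and $V$.*
- **(b)** *Some class $[G]$ is dense in $\mathcal S$.*
- **(c)** *For every $\mathcal L_{\omega_1,\omega}$-sentence $\sigma$, the set $\operatorname{Mod}(\sigma)$ is meager or comeager in $\mathcal S$.*
- **(d)** *The set of $(G,a)\in\mathcal S$ for which $[G]$ is dense in $\mathcal S$ is comeager in $\mathcal S$.*
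- **(e)** *For every countable set $F$ of $\mathcal L_{\omega_1,\omega}$-sentences, there is a comeager subset of $\mathcal S$ whose members all satisfy the same sentences of $F$.*

### Previous work

For closed $\mathcal S$, the equivalence of (a), (b) and (c) is Osin's zero-one law [11, Theorem 2.2]. The version with five conditions is [11, Theorem 5.4].

Osin first uses an observation of Thomas, based on Nielsen transformations, to realize the isomorphism classes as the orbits of a group of homeomorphisms of $\mathcal G$. He shows that the sets defined by sentences are exactly the invariant Borel sets. He then applies a dense orbit lemma and the topological zero-one law [8, Theorem 8.46], which rests on the Baire property of Borel sets. For general algebras he indicates a variant of this argument using local homeomorphisms [11, Theorem 7.8].

This is the simplest earlier proof that I know. The recent paper [10] also uses a group action and [8, Theorem 8.46]. The zero-one laws for spaces of enumerated groups in [4, §5] and [5, §5] likewise go through the Baire property.

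### What is new

The contribution is the proof in Section 2. It constructs an invariant open approximation to $\operatorname{Mod}(\sigma)$ directly from $\sigma$, and for invariant open sets the zero-one law is immediate. As small by-products, the proof covers all invariant Baire subspaces and gives a complete proof of [11, Theorem 7.8]. Osin's applications to hyperbolic groups, which verify (a) by small cancellation theory, are not reproved here.

The device of reading negation as "interior of the complement" is classical. It is the topological semantics of intuitionistic logic [12], and it is the negation clause of Robinson's finite forcing [2], which Keisler treated for infinitary logic [9]. See [7, §1.3] for forcing with enumerated groups. General frameworks for open sets of tuples in a continuous family of structures appear in [1] and [3]. No result from these sources is used below.

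## 2. The proof

Fix an invariant subspace $\mathcal S\subseteq\mathcal G$. All topological notions are relative to $\mathcal S$. Write $U_\theta$ for the basic open subset of $\mathcal S$ given by a system $\theta$.

A *word* is a group word in the letters $x_1,x_2,\dots$, so there are countably many words. Given a word or finite tuple of words $w$ and a tuple $a=(a_1,\dots,a_n)$, we obtain $w(a)$ by substituting $a_i$ for $x_i$ when $i\le n$, and $1$ for the other letters.

A *$k$-ary property* is any isomorphism-invariant statement $P(G,g)$ about a finitely generated group $G$ and a tuple $g\in G^k$, where $k\ge 0$. Every formula $\varphi(y_1,\dots,y_k)$ defines one. For a $k$-tuple of words $w$, put
$$P[w]=\{(G,a)\in\mathcal S : P(G,w(a))\}.$$
When $k=0$ there is only one such set, and it is invariant.

Logical operations apply to properties in the obvious way, and
$$(\neg P)[w]=\mathcal S\setminus P[w],\qquad \Big(\bigvee_i P_i\Big)[w]=\bigcup_i P_i[w],\qquad (\exists z\,P)[w]=\bigcup_{t\text{ a word}}P[w,t]. \tag{1}$$
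The last identity holds because every element of a marked group is the value of a word.

**Lemma 1.** *For every property $P$ there is a property $P^\circ$ of the same arity such that $P^\circ[w]=\operatorname{int}P[w]$ for all $w$.*

*Proof.* Let $P^\circ(G,g)$ say that there are a marking $b$ of $G$ and a tuple of words $t$ with $g=t(b)$ and $(G,b)\in\operatorname{int}P[t]$. This statement is isomorphism-invariant. Taking $t=w$ shows that $\operatorname{int}P[w]\subseteq P^\circ[w]$.

Conversely, let $(G,a)\in P^\circ[w]$. Then there are a marking $b$ of $G$, a system $\theta$ satisfied by $b$, and a tuple of words $t$ such that $w(a)=t(b)$ and $U_\theta\subseteq P[t]$. Choose tuples of words $u,v$ with $b=u(a)$ and $a=v(b)$. Then $a$ satisfies the system
$$\eta(x):\qquad x=v(u(x))\ \wedge\ \theta(u(x))\ \wedge\ w(x)=t(u(x)),$$
where $x$ is a tuple of variables of the same length as $a$.

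Take any $(H,c)\in U_\eta$. By the first clause, $u(c)$ generates $H$, so $(H,u(c))\in\mathcal S$ by invariance. By the second clause, $(H,u(c))\in U_\theta\subseteq P[t]$. By the third clause, $P(H,w(c))$ holds. Thus $(G,a)\in U_\eta\subseteq P[w]$. ∎

Write $X\approx Y$ if the symmetric difference of $X$ and $Y$ is meager. This equivalence relation respects complements and countable unions.

**Lemma 2.** *For every formula $\varphi(y_1,\dots,y_k)$ there is a $k$-ary property $\varphi^*$ such that, for all $w$, the set $\varphi^*[w]$ is open and $\varphi^*[w]\approx\varphi[w]$.*

*Proof.* Put $\varphi^*=\varphi$ for atomic $\varphi$, and define recursively
$$\Big(\bigvee_i\varphi_i\Big)^*=\bigvee_i\varphi_i^*,\qquad (\exists z\,\varphi)^*=\exists z\,\varphi^*,\qquad (\neg\varphi)^*=\big(\neg(\varphi^*)\big)^\circ .$$
We check the claim by induction. For atomic $\varphi$, the set $\varphi[w]$ is open because it meets each $\mathcal G_n$ in a basic open set. By (1), the steps for $\bigvee$ and $\exists$ only take countable unions, which preserve openness and $\approx$.

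For negation, let $O=\varphi^*[w]$. This set is open, so $\overline O\setminus O$ is nowhere dense. Lemma 1 gives
$$(\neg\varphi)^*[w]=\mathcal S\setminus\overline O\ \approx\ \mathcal S\setminus O\ \approx\ (\neg\varphi)[w],$$
and $\mathcal S\setminus\overline O$ is open. ∎

*Proof of the Theorem.* Now assume that $\mathcal S$ is non-empty and Baire.

**(a) ⇒ (c).** By Lemma 2 with $k=0$, we have $\operatorname{Mod}(\sigma)\approx O$ for an invariant open set $O$. If $O$ is empty, then $\operatorname{Mod}(\sigma)$ is meager. Otherwise, by (a), every non-empty open set meets a class that meets $O$, and this class lies in $O$. So $O$ is open and dense, and $\operatorname{Mod}(\sigma)$ is comeager.

**(c) ⇒ (d).** For each system $\theta(x)$ with $U_\theta\ne\emptyset$, consider the sentence
$$\sigma_\theta=\exists x\,\Big(\theta(x)\wedge\forall y\bigvee_{t\text{ a word}}y=t(x)\Big).$$
For $(G,a)\in\mathcal S$, it says that $[G]$ meets $U_\theta$. The set $\operatorname{Mod}(\sigma_\theta)$ contains $U_\theta$, so it is not meager. By (c) it is comeager. The intersection of these countably many sets is comeager, and it is exactly the set in (d).

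**(d) ⇒ (b) ⇒ (a).** A comeager subset of a non-empty Baire space is non-empty. A dense class meets every non-empty open set.

**(c) ⇔ (e).** Given (c), choose for each $\sigma\in F$ whichever of $\operatorname{Mod}(\sigma)$ and $\operatorname{Mod}(\neg\sigma)$ is comeager, and intersect the chosen sets. Conversely, (c) is the case $F=\{\sigma\}$ of (e). ∎

## 3. Comparison with the earlier proof

| Ingredient in [11] | In Section 2 |
|---|---|
| The finitary automorphism group of $F_\infty$ acts on $\mathcal G$ by homeomorphisms, and its orbits are the isomorphism classes (Proposition 3.9, Lemma 3.12) | Not used. Lemma 1 only writes two markings in terms of each other. |
| Sets of models are Borel (Proposition 5.1(a), Lemma 5.3), and Borel sets have the Baire property | Replaced by the single induction of Lemma 2. |
| The topological zero-one law (Theorem 3.4) | Not used. Under (a), a non-empty invariant open set is dense. |
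| The dense orbit lemma (Lemma 3.3) | Not used. Dense classes come from (c). |
| Invariant Borel sets are definable (Proposition 5.1(b)), applied to an open set | Replaced by the explicit sentence $\sigma_\theta$. |

Lemma 2 shares one elementary fact with the usual proof of the Baire property: the boundary of an open set is nowhere dense. The saving comes from how invariance is obtained.

The earlier proof approximates $\operatorname{Mod}(\sigma)$ by an open set that need not be invariant. It must then move this set, together with its meager error, from one marking to another. This is why it needs homeomorphisms, whether global or local. Here the open set is invariant by construction, because $\sigma^*$ is a property of the unmarked group. No meager set is ever moved, so we never need to know that a change of marking preserves category.

## 4. Two consequences of the proof

### Which sentences are generic

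A group with dense isomorphism class may satisfy a sentence that is not generic [11, Example 5.6]. The translation in Lemma 2 gives a correct test.

**Corollary 1.** *Let $\mathcal S$ be as in the Theorem, and let $[G]$ be dense in $\mathcal S$. Then $\operatorname{Mod}(\sigma)$ is comeager if and only if $G$ has the property $\sigma^*$.*

*Proof.* Let $O$ be the invariant open set defined by $\sigma^*$. No subset of $\mathcal S$ is both meager and comeager. So, by the proof of (a) ⇒ (c), the set $\operatorname{Mod}(\sigma)$ is comeager exactly when $O\neq\emptyset$. Since $[G]$ is dense and $O$ is open and invariant, this happens exactly when $[G]\subseteq O$. ∎

### Other signatures

Let $\Omega$ be a countable signature, possibly with relation symbols. For $n\ge1$, let $\mathcal A_n$ be the set of isomorphism classes of $\Omega$-structures with a distinguished generating $n$-tuple. Put $\mathcal A=\bigsqcup_n\mathcal A_n$. A system is now a finite conjunction of atomic and negated atomic formulas, and systems define the topology as before.

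**Corollary 2.** *The Theorem holds with $\mathcal A$ in place of $\mathcal G$ and $\Omega$-structures in place of groups.*

For closed subspaces and signatures without relation symbols, this contains [11, Theorem 7.8].

*Proof.* A point of $\mathcal A_n$ is determined by the set of atomic formulas that its marking satisfies. A set of atomic formulas in $x_1,\dots,x_n$ arises in this way exactly when its equations form a congruence on the term algebra and its relations respect that congruence. These conditions are closed in the product topology. So $\mathcal A_n$ is compact Hausdorff, and closed subspaces of $\mathcal A$ are again Baire.

In Section 2, read "term" for "word". In the definition of $w(a)$, substitute $a_1$ instead of $1$ for the letters $x_i$ with $i>n$. The proof then applies verbatim, since it uses no group axiom. ∎
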